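\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Sn}{S^{n-1}}
\newcommand{\kk}{{\mathfrak k}}
\newcommand{\sfr}{{\mathfrak s}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\title[Full rotational symmetry and forms of degree eight]{Full rotational symmetry from the absence of invariant forms of degree eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bianchi, Gardner, and Gronchi gave sufficient conditions for reflections in $i$-dimensional subspaces of $\R^n$ to force full rotational symmetry, and asked for conditions that are also necessary. We provide them. For $i\neq n/2$, they are that the reflections generate an infinite group and preserve no form of degree eight other than the multiples of $\|x\|^8$; for $i=n/2$, the first condition is slightly stronger. Using the classification of finite simple groups, we show that for large $n$ the second condition alone characterizes the closed subgroups of $O(n)$ that are transitive on the sphere. The degree eight is best possible in both results. It follows that spherical designs that are orbits of finite groups have bounded strength when $n\ge 3$, as conjectured by Bannai. We also find the least number of reflections that can force full rotational symmetry.
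\end{abstract}

\maketitle

\section{Introduction}

To show that a convex body is a ball, for instance when it is the limit of a symmetrization process, one often checks that it is symmetric in sufficiently many subspaces. Call a family $\cF$ of subspaces of $\R^n$ {\em complete} if $\Sn$ is the only nonempty closed subset of $\Sn$ that is invariant under reflection in each member of $\cF$. Equivalently, the closed group $G(\cF)$ generated by these reflections is transitive on $\Sn$. Our aim is to recognize complete families.

For hyperplanes, Eaton and Perlman \cite{EP} showed that $\cF$ is complete precisely when $G(\cF)$ is infinite and irreducible; see also Burchard, Chambers, and Dranovski \cite{BCD}. For subspaces of dimension $i\le n-2$, Bianchi, Gardner, and Gronchi \cite[Theorems~3.2 and~3.8]{BGG} found sufficient conditions, which for $i\geq 2$ require three of the subspaces to be in a special position. They deduced in \cite[Corollary~3.9]{BGG} that if $m=\min\{i,n-i\}\ge 2$, there is a complete family with $\lceil n/m\rceil+1$ members. Their Problem~5.1 asks for necessary and sufficient conditions.

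Our answer uses invariant forms, i.e., invariant homogeneous polynomials. For even $t$, call a subgroup $G$ of $O(n)$ {\em $t$-radial} if each $G$-invariant form of degree $t$ is a multiple of $\|x\|^t$. Given generators for $G$, this is a question about a system of linear equations. Being $2$-radial is the same as being irreducible, and a transitive group is $t$-radial for every even $t$. We prove the following converses, for every closed subgroup $G$ of $O(n)$.

\smallskip
\noindent(A) {\em $G$ is transitive on $\Sn$ if and only if it is $8$-radial and $\dim G\ge\min\{4,n-1\}$} (Theorem~\ref{posdim}).

\noindent(B) {\em There is an absolute constant $n_0$ such that for $n\ge n_0$, $G$ is transitive if and only if it is $8$-radial} (Theorem~\ref{main}).

\noindent(C) {\em There is an absolute constant $t_0$ such that for $n\ge 3$, $G$ is transitive if and only if it is $t_0$-radial} (Theorem~\ref{main}).
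\smallskip

Applied to $G(\cF)$, statement (A) solves \cite[Problem~5.1]{BGG} for all $n$ and $i$. If $i\ne n/2$, the condition on the dimension may be replaced by the requirement that $G(\cF)$ be infinite (Theorem~\ref{refl}). Thus the Eaton--Perlman criterion extends to lower-dimensional subspaces once degree two is replaced by degree eight. No smaller degree works there, or in (A) or (B); see Remark~\ref{sharp}. Statements (B) and (C), unlike (A), depend on the classification of finite simple groups, and we do not compute $n_0$ or $t_0$.

A conjecture of Bannai from 1984 (see \cite{Ban}, \cite{HP1}, and \cite[Item~1.14]{HP2}) asserts that if an orbit of a finite subgroup of $O(n)$, $n\ge3$, is a spherical $t$-design, then $t$ is bounded independently of $n$. Corollary~\ref{bannai} proves this, with $t\le 15$ for large $n$. We know of no earlier proof.

Several earlier results are close to (A)--(C). Larsen's alternative and the classifications in \cite{BNRT,GT,Tiep} also recognize large groups from data of low degree, but they assume control of all invariants in a tensor power, or the irreducibility of certain representations. Here only the symmetric invariants are controlled. Gorodski, Lange, Lytchak, and Mendes \cite{GLLM} proved that the diameter of $\Sn/G$, $n\geq 3$, is zero or bounded below by an absolute constant. We follow their division into cases according to the identity component and a minimal normal subgroup, and Lemma~\ref{algebra} is an analogue of one of their lemmas. Chen, Deng, and Zhang \cite{CDZ} construct invariants of low degree for positive-dimensional groups acting on high-dimensional Grassmannians. Their construction covers complex and quaternionic projective spaces, and so overlaps with parts of Section~3, but it excludes the sphere. The moment map argument for complex type in Section~3 is known; see \cite{CDZ,GP}. Testing a representation on the orbit of the real part of a highest weight vector, as in \cite{GoT}, and using minors as equations for secant varieties, as in \cite{LM}, are also established techniques. Our main new tools are Lemmas~\ref{three} and~\ref{count}.

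Finally, Theorem~\ref{number} shows that for $n\ge 3$ the least size of a complete family of $i$-dimensional subspaces is
$$\max\{3,\lceil n/m\rceil\},\qquad m=\min\{i,n-i\}.$$
This improves \cite[Corollary~3.9]{BGG} whenever $2\le m<n/2$. When $n$ is odd, or $n\ge 10$ and $i$ is even, this number is implicit in the work of Burness, Gerhardt, and Guralnick \cite{BuGG} on algebraic groups; our proof is elementary and covers all cases. Lemma~\ref{dual} answers \cite[Problem~5.2]{BGG}.

\section{Preliminaries}

Throughout, $n\ge 2$. We write $x\cdot y$ and $\|x\|$ for the inner product and norm of $\R^n$, $I$ for the identity matrix, and $\lin$ for the real linear span. The reflection $R_H$ in a subspace $H$ acts as $I$ on $H$ and as $-I$ on $H^\perp$. {\em Transitive} always means transitive on $\Sn$. Since $\Sn$ is connected, a closed group $G$ is transitive if and only if its identity component $G^0$ is, and this holds as soon as one orbit is open.

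If $G$ is $t$-radial, so is each larger group. Multiplying by powers of $\|x\|^2$, we also see that each invariant form of even degree at most $t$ is constant on $\Sn$, and therefore equals its mean with respect to the uniform probability measure $dx$. We need three standard means, which follow from the moments of a Gaussian vector. If $S$ is symmetric, $S_0$ is symmetric with trace zero, and $P$ is an orthogonal projection of rank $l$, then
\begin{gather}
\int (Sx\cdot x)^2dx=\frac{(\tr S)^2+2\tr S^2}{n(n+2)},\label{m2}\\
\int (S_0x\cdot x)^4dx=\frac{12(\tr S_0^2)^2+48\tr S_0^4}{n(n+2)(n+4)(n+6)}\le \frac{12\tr S_0^4}{n^3},\label{m4}\\
\int (Px\cdot x)^4dx=\frac{l(l+2)(l+4)(l+6)}{n(n+2)(n+4)(n+6)}.\label{mp}
\end{gather}
The inequality in \eqref{m4} uses $(\tr S_0^2)^2\le n\tr S_0^4$.

By an {\em algebra} we mean a real algebra of $n\times n$ matrices that contains $I$ and is closed under transposition. It is a division algebra, and so isomorphic to $\R$, $\C$, or $\HH$, exactly when all its symmetric elements are scalar. Otherwise it contains an orthogonal projection other than $0$ and $I$. An algebra that is irreducible on $\R^n$ has dimension at least $n^2/4$, by the double commutant theorem. If $\F$ is a division algebra, we put $\F^1=\F\cap O(n)$. The {\em scalar groups} are $\{I\}$ and the groups $\F^1\cong U(1)$ or $Sp(1)$, where $\F\cong\C$ or $\HH$.

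Standard facts about weights and fundamental representations may be found in \cite{Bou}.

\section{Full rotational symmetry for groups of positive dimension}

We begin with a restriction on normal subgroups, which is needed in Section~4 as well.

\begin{lem}\label{algebra}
If an algebra $\cA$ is normalized by an $8$-radial group $G$, then $\cA$ is a division algebra or is irreducible on $\R^n$.
\end{lem}

\begin{proof}
Otherwise there are orthogonal projections $e,f\ne 0,I$ such that $e\in\cA$ and $f$ commutes with $\cA$. If one of $ef$ and $(I-e)(I-f)$ vanishes, then neither $e(I-f)$ nor $(I-e)f$ does. Replacing $f$ by $I-f$ if necessary, we find unit vectors $x,y$ with $ex=fx=x$ and $ey=fy=0$.

Let $\pi(z)$ be the projection of $zz^T$ on $\cA$, orthogonal for the trace inner product. The quartic $\|\pi(z)\|^2$ is $G$-invariant, hence constant on $\Sn$. Since $f$ commutes with $\cA$, both $xy^T$ and $yx^T$ are orthogonal to $\cA$, so $\pi((x+y)/\sqrt2)=(\pi(x)+\pi(y))/2$. Strict convexity gives $\pi(x)=\pi(y)$. But the inner products of $\pi(x)$ and $\pi(y)$ with $e$ are $1$ and $0$.
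\end{proof}

In Lemmas~\ref{top}--\ref{bound}, $G$ is closed and $8$-radial, and $K=G^0$ is irreducible on $\R^n$ and of one of two types. For {\em real type}, $\C^n$ is an irreducible $K$-module; then $K$ is semisimple. For {\em complex type}, the commutant of $K$ is $\F=\lin\{I,J\}$ with $J^2=-I$, and $\F^1\subset K$; then $\C^n$ is the sum of two conjugate irreducible modules with no weight in common.

Give the Lie algebra $\kk$ of $K$ an $\Ad(G)$-invariant inner product $\langle\cdot,\cdot\rangle$, for example $-\tr XY$. Let $\mathfrak t$ be the Lie algebra of a maximal torus. We regard weights and roots as elements of $\mathfrak t$, so that $X\in\mathfrak t$ acts on vectors of weight $\mu$ by $\sqrt{-1}\langle\mu,X\rangle$. Let $v\in\C^n$ be a unit highest weight vector, of weight $\lambda$, and put
$$a=|\lambda|^2,\qquad x_0=(v+\bar v)/\sqrt2\in\Sn.$$
For $x\in\Sn$, define a symmetric operator $B_x$ on $\kk$ by
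$$\langle B_xX,Y\rangle=Xx\cdot Yx.$$
Since $B_{gx}=\Ad(g)B_x\Ad(g)^{-1}$ for $g\in G$,
\begin{equation}\label{const}
\tr B_x^j\ \text{ is constant on $\Sn$ for } j\le 4.
\end{equation}

\begin{lem}\label{top}
The eigenvalues of $B_x$ lie in $[0,a]$, and $a$ is one of them if and only if $x\in Kx_0$. In particular, $Gx_0=Kx_0$.
\end{lem}

\begin{proof}
Let $X\in\kk$ be a unit vector. After conjugation by $K$, we may assume that $X\in\mathfrak t$. Each weight $\mu$ satisfies $|\mu|\le|\lambda|$, with equality only for Weyl conjugates of $\pm\lambda$, and these have multiplicity one. Splitting $x$ into weight vectors, we obtain
$$\|Xx\|^2=\sum_\mu\langle\mu,X\rangle^2\|x_\mu\|^2\le a.$$
Equality forces $x_\mu=0$ unless $\mu=\pm|\lambda|X$. An element of $K$ then moves $x$ into the plane $\R^n\cap(\C v+\C\bar v)$, whose unit circle is the orbit of $x_0$ under the torus. Conversely, equality holds for $x=x_0$ and $X=\lambda/|\lambda|$.
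\end{proof}

\begin{lem}\label{three}
Suppose that for some $x_1\in\Sn$ and $c\in\R$, the spectrum of $B_{x_1}$ contains $a$ and is contained in $\{0,c,a\}$. Then $K$ is transitive.
\end{lem}

\begin{proof}
Let $\phi(s)=s(s-c)^2(a-s)$. By \eqref{const}, $\tr\phi(B_x)=\tr\phi(B_{x_1})=0$ for all $x\in\Sn$. As $\phi\ge0$ on $[0,a]$, the spectrum of each $B_x$ lies in $\{0,c,a\}$. The multiplicity of $a$ is therefore $\tr\psi(B_x)$ for a fixed polynomial $\psi$ of degree at most two, so it is constant. Now apply Lemma~\ref{top}.
\end{proof}

Extend $B_{x_0}$ to a Hermitian operator on $\kk\otimes\C$. Take an orthonormal basis consisting of $\lambda/|\lambda|$, further elements of $\mathfrak t$, and root vectors $E_\alpha$. For a positive root $\alpha$, we have
\begin{equation}\label{roots}
\sqrt2E_{-\alpha}x_0=E_{-\alpha}v,\quad \sqrt2E_\alpha x_0=E_\alpha\bar v,\quad \|E_{-\alpha}v\|^2=\|E_\alpha\bar v\|^2=\langle\lambda,\alpha\rangle.
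\end{equation}
Hence, apart from zeros, the diagonal entries of $B_{x_0}$ are
\begin{equation}\label{diag}
a\ \text{ (once)},\qquad \langle\lambda,\alpha\rangle/2\ \text{ (twice for each $\alpha>0$)}.
\end{equation}
Call a dominant weight $\omega$, or its representation, {\em cominuscule} if there is a $b>0$ such that $\langle\omega,\alpha\rangle\in\{0,b\}$ for all positive roots $\alpha$.

\begin{lem}\label{comin}
If $K$ has real type and $\lambda$ is cominuscule, or if $\kk$ is simple and $\R^n$ is its adjoint representation, then $K$ is transitive.
\end{lem}

\begin{proof}
In the first case, grade $\C^n$ by the level $\langle\mu,\lambda\rangle$ of the weights $\mu$. The levels are $a,a-b,\dots,a-Nb=-a$. The extreme levels are $\C v$ and $\C\bar v$, and level $a-b$ is spanned by the vectors $E_{-\alpha}v$. If $N\le2$, then \eqref{roots} shows that $x_0$ and $\kk x_0$ span $\C^n$, so $Kx_0$ is open in $\Sn$. If $N\ge3$, the four levels $\pm a,\pm(a-b)$ are distinct. The images of $x_0$ under our basis elements then involve different weights and are orthogonal. Thus $B_{x_0}$ is diagonal, and by \eqref{diag}, Lemma~\ref{three} applies with $c=b/2$.

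In the second case, identify $\R^n$ isometrically with $\kk$, so that $\lambda$ is the highest root. For $x_1=\lambda/|\lambda|$, the eigenvalues of $B_{x_1}=-(\operatorname{ad}x_1)^2$ are $0$ and the numbers $\langle\alpha,\lambda\rangle^2/a\in\{0,a/4,a\}$. Again Lemma~\ref{three} applies.
\end{proof}

\begin{lem}\label{cubic}
Let $K$ have real type, and let $\Lambda=\{zgv:z\in\C,\ g\in K\}$.

\noindent{\rm(i)} No nonzero cubic form on $\C^n$ vanishes on $\Lambda+\Lambda$.

\noindent{\rm(ii)} Unless $K=SO(3)$ and $n=3$, there is a fundamental representation $U$ of a simple Lie algebra $\sfr$ such that either $\kk=\sfr$ and $\C^n=U$, or $\kk=\sfr\oplus\mathfrak{su}(2)$ and $\C^n=U\otimes\C^2$.
\end{lem}

\begin{proof}
(i) Since $-\lambda$ is a Weyl conjugate of $\lambda$, we have $\bar v\in\Lambda$ and $Gx_0=Kx_0\subset\Lambda+\Lambda$. If a cubic $f$ vanishes there, then the invariant sextic $\int_G|f(gx)|^2dg$ vanishes at $x_0$, hence on all of $\R^n$. So $f=0$.

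(ii) Suppose that $\lambda=\mu+\nu$, where $\mu$ and $\nu$ are dominant and the irreducible modules $V_\mu,V_\nu$ have dimension at least three. Embed $\C^n$ in $V_\mu\otimes V_\nu$, viewed as a space of matrices, with $v=v_\mu\otimes v_\nu$. The elements of $\Lambda$ have rank at most one. By (i), all $3\times3$ minors vanish on $\C^n$.

Let $M\in\C^n$ have maximal rank $r\le2$, and choose bases in which $M=\operatorname{diag}(I_r,0)$. For $M'\in\C^n$, the coefficient of $s$ in the leading minor of order $r+1$ of $M+sM'$ is $M'_{r+1,r+1}$, so this entry vanishes. Taking $M'=gv_\mu\otimes gv_\nu$, we see that the product of two nonzero analytic functions on the universal cover of $K$ is zero, which is impossible.

Write $\lambda$ as a sum of $l$ fundamental weights. The only nonzero dominant weights with modules of dimension less than three are the fundamental weights of $\mathfrak{su}(2)$ factors. Hence $l\le3$. If $l=3$, all three summands are of this kind, so $\C^n$ is symplectic, contrary to real type. If $l=2$, at least one is of this kind. As $\kk$ acts faithfully, (ii) follows.
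\end{proof}

\begin{lem}\label{bound}
If $K$ has real type and $D=\dim K>3$, then $n\le 4D+18+54/(D-3)$.
\end{lem}

\begin{proof}
Use the inner product $-\tr XY$, with orthonormal basis $X_1,\dots,X_D$. Then $-\sum X_j^2=CI$, where $C=D/n=\tr B_x$. The entries of $B_x$ are $S_{jl}x\cdot x$, where $S_{jl}$ is the symmetric part of $-X_jX_l$. We have $\tr S_{jl}=\delta_{jl}$ and $\sum\tr S_{jl}^2\le\sum\tr(X_j^2X_l^2)=nC^2$. By \eqref{m2} and \eqref{const},
$$\tr B_{x_0}^2\le (D+2nC^2)/n^2=C^2(1/D+2/n).$$

Let $\sigma_j=\sum_{\alpha>0}\langle\lambda,\alpha\rangle^j$. The Freudenthal--de Vries formula says that half the sum of the positive roots has squared length $D/24$ in the Killing metric. With the Cauchy--Schwarz inequality, it gives $\sigma_1^2\le D\sigma_2/3$. By \eqref{diag}, $C=a+\sigma_1$ and
$$\tr B_{x_0}^2\ge a^2+\frac{\sigma_2}2\ge a^2+\frac{3\sigma_1^2}{2D}\ge\frac{C^2}{1+2D/3}.$$
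Comparing the two estimates yields $n\le 2D(2D+3)/(D-3)$, as required.
\end{proof}

\begin{thm}\label{posdim}
If a closed subgroup $G$ of $O(n)$ is $8$-radial, then $G$ is transitive or $G^0$ is a scalar group. Consequently, a closed subgroup is transitive if and only if it is $8$-radial and has dimension at least $\min\{4,n-1\}$.
\end{thm}

\begin{proof}
Suppose that $K=G^0$ is not a scalar group. Then $\lin K$ is not a division algebra, so $K$ is irreducible by Lemma~\ref{algebra}. Its commutant is a division algebra $\F$ normalized by $G$, and $n>\dim\F$.

If $\F\ne\R$, we may replace $G$ by $G\F^1$. Indeed, if an almost direct product of two compact connected groups is transitive on a sphere, then so is one of the factors \cite[Theorem~I]{MS}, and $\F^1$ is not transitive. After this replacement, $K$ has complex type if $\F\cong\C$ and real type otherwise.

For complex type, $gJg^{-1}=\pm J$ for $g\in G$. If $\{X_j\}$ is an orthonormal basis of $\kk$, the quartic
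$$\sum_j(X_jx\cdot Jx)^2=\max_{|X|=1}(Xx\cdot Jx)^2$$
is therefore $G$-invariant. It equals $a$ at $x_0$, hence on all of $\Sn$. By Lemma~\ref{top}, $K$ is transitive.

For real type, we may assume that $K\neq SO(n)$, and take $\sfr$ and $U$ from Lemma~\ref{cubic}(ii). The factor $\mathfrak{su}(2)$ is present exactly when $U$ is symplectic. Also $\sfr\ne\mathfrak{su}(2)$, since otherwise $K=SO(4)$. There are four cases.

\smallskip
{\em Case 1: $U$ is cominuscule.} The group $G$ preserves each simple ideal of $\kk$. We may thus rescale the inner product on the factor $\mathfrak{su}(2)$, if present, to make $\lambda$ cominuscule, and apply Lemma~\ref{comin}. This covers type $A_r$, the vector representations of $B_r$ and $D_r$, the half-spin representations, the last fundamental representation of $C_r$, and the representations of $E_6$ and $E_7$ of dimensions $27$ and $56$.

\smallskip
{\em Case 2: the other classical representations, except spin.} For the standard representation of $C_r$, the group $K=Sp(r)Sp(1)$ is transitive. There remain $U=\bigwedge^j\C^{2r+1}$ for $B_r$ with $2\le j\le r-1$, $U=\bigwedge^j\C^{2r}$ for $D_r$ with $2\le j\le r-2$, and the primitive part of $\bigwedge^j\C^{2r}$ for $C_r$ with $2\le j\le r-1$.

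Choose a basis $e_1,e_2,\dots$ of the standard module, and let $\iota$ be contraction with $e_1^*\wedge\dots\wedge e_{j-2}^*$. It takes decomposable $j$-vectors to decomposable bivectors. Thus the cubic map $u\mapsto\iota u\wedge\iota u\wedge\iota u$ vanishes on sums of two decomposable $j$-vectors. It does not vanish at $e_1\wedge\dots\wedge e_{j-2}\wedge\eta$ if $\eta$ is a bivector of rank six in the remaining basis vectors. There is such an element in $U$; for $C_r$, take a symplectic basis $\{e_l,f_l\}$ and
$$\eta=e_{j-1}\wedge f_{j-1}+e_j\wedge f_j-2e_{j+1}\wedge f_{j+1}.$$
Highest weight vectors of $U$ are decomposable. Composing with a coordinate projection $U\otimes\C^2\to U$ if necessary, we contradict Lemma~\ref{cubic}(i).

\smallskip
{\em Case 3: $U$ is the spin representation of $B_r$, $r\ge3$.} The groups $\mathrm{Spin}(7)$ and $\mathrm{Spin}(9)$ are transitive on $S^7$ and $S^{15}$, so let $r\ge5$. Then $n\ge2^r$, and $n=64$ when $r=5$, since $U$ is then symplectic. All automorphisms of $\kk$ are inner, so $G\subset\pm K$, and $K$ is $8$-radial.

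There are anticommuting Hermitian involutions $\gamma_1,\dots,\gamma_{2r+1}$ of $U$, whose product is a scalar fourth root of unity, such that the $\gamma_j\gamma_l$, $j\neq l$, span $\sfr$. Regard them as operators on $\C^n$. Each $\gamma_j\gamma_l$ is a real matrix, so the $\gamma_j$ are all real or all purely imaginary.

If they are real, the invariant quartic $\sum(\gamma_jx\cdot x)^2$ is at least $1$ at a unit eigenvector of $\gamma_1$. By \eqref{m2}, its mean is $(4r+2)/(n+2)<1$, a contradiction. If they are imaginary, adjoining the $\sqrt{-1}\gamma_j$ enlarges $\sfr$ to $\mathfrak{so}(2r+2)$, for which $U$ is a half-spin representation. The resulting group contains $K$, so it is transitive by Case~1. But by \eqref{diag}, it has an orbit of dimension at most $r(r+1)+3<n-1$, again a contradiction.

\smallskip
{\em Case 4: $\sfr$ is exceptional.} By Lemma~\ref{comin} and Case~1, we may assume that $U$ is neither adjoint nor cominuscule. The group $G_2$ is transitive on $S^6$. For $F_4$ on $\R^{26}$, we have $G\subset\pm K$, and the square of the invariant cubic is a nonconstant invariant on $\Sn$. All other fundamental representations of $F_4,E_6,E_7,E_8$ have dimension at least $273,351,912,3875$, respectively. Lemma~\ref{bound}, with $D\le\dim\sfr+3$, gives $n<240,344,564,1024$, respectively, so these do not occur.

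\smallskip
This proves the first assertion. The second follows because a transitive group has dimension at least $n-1$, and the only scalar groups of dimension at least $\min\{4,n-1\}$ are the transitive groups $U(1)\subset O(2)$ and $Sp(1)\subset O(4)$.
\end{proof}

\section{Full rotational symmetry for arbitrary closed groups}

We now remove the assumption on $\dim G$. Call $g\in O(n)$ {\em isoclinic} if $g+g^{-1}$ is scalar. An isoclinic $g\neq I$ has at most two distinct eigenvalues, neither equal to $1$. By considering a common eigenvector, we see that every noncyclic finite abelian subgroup of $O(n)$ has a nonisoclinic element.

\begin{lem}\label{count}
Let $G\subset O(n)$ be finite and $8$-radial. Let $\cC$ be a union of conjugacy classes of $G$, and let $\cD\subset\cC$ consist of pairwise commuting nonisoclinic elements. Then $n^2|\cD|\le12|\cC|$.
\end{lem}

\begin{proof}
By summing over classes, we may assume that $\cC$ is a single class and $\cD\ne\emptyset$. For $g\in\cC$, let $S_g$ be the traceless part of $g+g^{-1}$. The number $\tau=\tr S_g^4$ is positive and independent of $g$. The form
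$$f(x)=\sum_{g\in\cC}(S_gx\cdot x)^4$$
is invariant, so it is constant on $\Sn$, and $f\le12|\cC|\tau/n^3$ by \eqref{m4}. The matrices $S_g$, $g\in\cD$, have a common orthonormal basis of eigenvectors. The average of $f$ over this basis is at least $|\cD|\tau/n$.
\end{proof}

We use the classification of finite simple groups together with the following facts.

For large $m$, a faithful irreducible complex representation of the alternating group $A_m$ is the standard one of degree $m-1$ or has degree at least $m(m-3)/4$. The only nontrivial perfect central extension is $2.A_m$, and its faithful representations have degree at least $2^{\lfloor(m-2)/2\rfloor}$. These results of Rasala and Schur are collected in \cite[Section~4.1]{GLLM}.

Let $T$ be a simple group of Lie type with field parameter $q$, a power of the prime $p$. Define $h$ by
$$
\begin{array}{c|cccccc}
T&PSL_m,\ PSU_m&PSp_{2m}&P\Omega^{\epsilon}_m&G_2&{}^3D_4&F_4\\ \hline
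h&m-1&m&m-3&3&5&8
\end{array}
$$
$$
\begin{array}{c|cccccc}
T&E_6,\ {}^2E_6&E_7&E_8&{}^2B_2&{}^2G_2&{}^2F_4\\ \hline
h&11&17&29&3/2&2&11/2
\end{array}
$$
Here $m\ge7$ for the orthogonal groups, with $q$ odd if $m$ is odd, and $q$ is an odd power of $p$ in the last three cases. Let $Z$ be a long root subgroup, elementary abelian of order $q$; for unitary, Suzuki, and Ree groups, this means the center of a Sylow $p$-subgroup. The images under $\operatorname{Aut}T$ of the nontrivial elements of $Z$ will be called {\em root elements}. There is an absolute constant $c$ such that, with finitely many exceptions $T$, the following hold.

\smallskip
\noindent(L1) The Schur multiplier of $T$ has order prime to $p$ \cite[Theorem~5.1.4]{KL}.

\noindent(L2) Each nontrivial complex projective representation of $T$ has degree at least $q^h/c$. This is the Landazuri--Seitz bound \cite{LS}, in the form given in \cite[Theorem~5.3.9]{KL}.

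\noindent(L3) There are at most $cq^{2h}$ root elements.

\noindent(L4) Each nontrivial element of $Z$ is $T$-conjugate to at least $(q-1)/2$ elements of $Z$.
\smallskip

The last two statements follow from the structure theory in \cite{Car}. For (L4), conjugate by a Cartan subgroup. For (L3), the images of $Z$ under $\operatorname{Aut}T$ form at most two $T$-classes, and the normalizer of $Z$ is a parabolic subgroup of index $O(q^{2h-1})$. Indeed, for linear, unitary, symplectic, and orthogonal groups, this index counts incident point--hyperplane pairs, isotropic points, points, and totally singular lines, respectively, so the estimate is uniform in $m$. For the other types, the rank is bounded and the unipotent radical has order $q^{2h-1}$.

\begin{lem}\label{finite}
If $n$ is sufficiently large, no finite subgroup of $O(n)$ is $8$-radial.
\end{lem}

\begin{proof}
Let $G\subset O(n)$ be finite and $8$-radial, with $n>8$. We show that $n$ is bounded; all bounds below are absolute.

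\smallskip
{\em Step 1: an irreducible normal subgroup.} Let $\F$ be a maximal division algebra normalized by $G$. If $\F\cong\HH$, each $g\in G$ is a product $z\gamma$, where $z\in\F^1$ and $\gamma$ commutes with $\F$, and the factors are unique up to sign. The possible $z$ and $\gamma$ form two commuting finite groups, and we replace $G$ by their product. This preserves the maximality of $\F$.

Let $\Gamma$ be the centralizer of $\F$ in $G$, and let $A=\Gamma\cap\F$, a cyclic central subgroup of $\Gamma$. Then $G=(G\cap\F)\Gamma$, except that $\Gamma$ may have index two when $\F\cong\C$. If $\Gamma=A$, then $\dim\lin G\le4$, which is impossible as $G$ is irreducible. So we can choose a normal subgroup $M$ of $G$, minimal subject to $A\subsetneq M\subset\Gamma$.

By the maximality of $\F$ and Lemma~\ref{algebra}, the algebra generated by $\F$ and $M$ is irreducible. Hence $\dim\lin M\ge n^2/16>4$, and a second application of Lemma~\ref{algebra} shows that $M$ is irreducible on $\R^n$. Thus $\C^n$ is $W$ or $W\oplus\overline W$, where $W$ is a faithful irreducible complex $M$-module, of dimension $d\in\{n,n/2\}$. By minimality, $M/A$ is elementary abelian or a power of a nonabelian simple group. Since $M$ is not abelian, minimality also shows that its center is $A$.

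\smallskip
{\em Step 2: $M/A$ is abelian.} Each $g\in M\setminus A$ is conjugate to $zg$ for some $z\in A\setminus\{I\}$. So the character of $W$ vanishes off $A$, and $|M/A|=d^2$. Commutators define a nondegenerate alternating form on $M/A$. The preimage $L$ of a Lagrangian subspace is abelian, with $|M:L|=|L:A|=d>4$.

An element $g\in L\setminus A$ has trace zero, so it is isoclinic only if $g^2=-I$. This equation holds for at most half of the elements of $L$. Therefore at least $|L|/4$ elements of $L$ are nonisoclinic. Lemma~\ref{count} with $\cC=M$ gives $n^2\le48d$, so $n\le48$.

\smallskip
{\em Step 3: reduction to one factor.} From now on, $M/A\cong T^r$ with $T$ nonabelian simple. Then $M=AQ_1\cdots Q_r$, where the $Q_j$ are commuting perfect central extensions of $T$, permuted transitively by $G$. The module $W$ is a tensor product of faithful irreducible modules for the $Q_j$. In particular, $n\ge2^r$.

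Suppose that $\cC_1\subset Q_1$ is invariant under $\operatorname{Aut}Q_1$, and that $\cD_1\subset\cC_1$ consists of commuting nonisoclinic elements. Transport both sets to each $Q_j$ by an element of $G$, and take unions. The $r$ copies of $\cD_1$ commute. They are disjoint, since elements of $A$ are isoclinic. Lemma~\ref{count} yields
\begin{equation}\label{one}
n^2|\cD_1|\le12|\cC_1|.
\end{equation}
In the next two steps we bound $|T|$, and so may ignore finitely many $T$.

\smallskip
{\em Step 4: $T=A_m$.} Suppose that $Q_1=2.A_m$. Let $\cC_1$ be the preimage of the set of even permutations moving at most six points. It contains a noncyclic group of order nine, and hence a nonisoclinic element. By \eqref{one}, $n^2\le24m^6$. Since $n\ge2^{\lfloor(m-2)/2\rfloor}$, this bounds $m$.

Suppose that $Q_1=A_m$, and let $\cC_1$ consist of the $m(m-1)(m-2)/3$ cycles of length three. They are nonisoclinic, because a faithful representation of $A_4$ contains the irreducible one of degree three, in which they have the eigenvalue $1$. Among them, $2\lfloor m/3\rfloor$ commute, so $n^2\le6m(m-1)$. For large $m$, this forces $r=1$ and $W$ to be the standard module. For $g\in\cC_1$, the orthogonal projection $P_g$ on the range of $g-I$ then has rank at most four. The invariant form $\sum_{g\in\cC_1}(P_gx\cdot x)^4$ is at least $1$ somewhere on $\Sn$. By \eqref{mp}, its mean is at most $1920m^3/(m-1)^4$. Again $m$ is bounded.

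\smallskip
{\em Step 5: $T$ is of Lie type.} By (L1), the $p$-elements and $p$-subgroups of $T$ lift uniquely to $p$-elements and $p$-subgroups of $Q_1$, and we identify them with their lifts. Let $\cC_1$ be the set of root elements. By (L2), (L3), and \eqref{one},
\begin{equation}\label{few}
|\cD_1|\le12c^3
\end{equation}
for every set $\cD_1$ of commuting nonisoclinic root elements.

If $p=2$, root elements are noncentral involutions, so all are nonisoclinic. If $p$ is odd and $q\ge7$, we claim that $Z$ contains a nonisoclinic element. For $q>p$, this holds because $Z$ is noncyclic. For $q=p$, (L4) shows that a generator of $Z$ has at least $(p-1)/2\ge3$ distinct eigenvalues. In each of these cases, (L4) provides $(q-1)/2$ nonisoclinic elements in $Z$. Thus \eqref{few} bounds $q$.

It remains to exclude classical groups of large rank. A root element of such a group is supported on a direct summand of the natural module of dimension at most four, nondegenerate if there is a form. By using independent, mutually orthogonal copies of this summand, we obtain commuting conjugates whose number tends to infinity with the rank. By \eqref{few}, it therefore suffices to find one nonisoclinic root element when $p$ is odd.

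The linear and orthogonal groups of large rank contain a copy of $SL_3(p)$ whose transvections are root elements. So they contain a noncyclic group of order $p^2$ all of whose nontrivial elements are root elements, and one of these is nonisoclinic. The symplectic and unitary groups of large rank contain a copy of $Sp_6(p)$ whose transvections are root elements. In it lies the abelian group of matrices $\left(\begin{smallmatrix}I&Y\\0&I\end{smallmatrix}\right)$, where $Y$ is a symmetric $3\times3$ matrix over $\mathbb Z/p$. This group acts on a common eigenvector in $\C^n$ by $\exp(2\pi\sqrt{-1}\,\ell(Y)/p)$, with $\ell$ linear. The ternary quadratic form $u\mapsto\ell(uu^T)$ has a nontrivial zero $u$, by Chevalley's theorem. The transvection with $Y=uu^T$ then has the eigenvalue $1$ on $\C^n$, so it is nonisoclinic.

\smallskip
{\em Step 6: conclusion.} We have bounded $|T|$, and hence $|Q_1|$. If $r=1$, then $n\le2d\le2|Q_1|$. If $r\ge2$, then $\lin(Q_1Q_2)$ is not a division algebra, since $\HH$ does not contain two commuting nonabelian groups. So $Q_1Q_2$ has a nonisoclinic element. Its conjugacy class in $G$ has at most $r^2|Q_1|^2$ elements, and Lemma~\ref{count} gives
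$$4^r\le n^2\le12r^2|Q_1|^2.$$
This bounds $r$, and then $n$.
\end{proof}

\begin{thm}\label{main}
There are absolute constants $n_0$ and $t_0$, with $t_0$ even, such that the following hold for every closed subgroup $G$ of $O(n)$.

\noindent{\rm(i)} If $n\ge n_0$, then $G$ is transitive if and only if it is $8$-radial.

\noindent{\rm(ii)} If $n\ge3$, then $G$ is transitive if and only if it is $t_0$-radial.
\end{thm}

\begin{proof}
(i) Suppose that $G$ is $8$-radial and not transitive. By Theorem~\ref{posdim}, $K=G^0$ is a scalar group. By Lemma~\ref{finite}, it suffices to find a finite $8$-radial subgroup of $G$, and we may assume that $K\ne\{I\}$.

If $K\cong U(1)$, write $G=KF$ with $F$ finite, as is possible for every compact Lie group. Let $K_1\subset K$ be the subgroup of order nine. The weights of $K$ on forms of degree eight lie between $-8$ and $8$, so $K_1$ and $K$ fix the same forms of this degree.

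If $K\cong Sp(1)$, then $G=KF$, where $F$ is the centralizer of $K$ in $G$, a finite group. Let $K_1\subset K$ be a binary icosahedral group. The $K$-constituents of the space of forms of degree eight are symmetric powers $S^j\C^2$ with $j\le8$. Since $K_1$ has no invariant binary form of degree $0<j<12$, it again fixes the same forms as $K$.

In both cases, $K_1F$ is a finite $8$-radial group.

(ii) By (i), it is enough to find a suitable degree for each fixed $n\ge3$. Greenwald \cite[Theorem~4.3]{Gre} proved that there is an $\varepsilon=\varepsilon(n)\in(0,\pi/2)$ such that every closed nontransitive subgroup of $O(n)$ has two orbits in $\Sn$ at spherical distance at least $\varepsilon$. If $G$ is not transitive, neither is $\pm G$. So there are $y,z\in\Sn$ with $|z\cdot gy|\le\cos\varepsilon$ for all $g\in G$. If $G$ is $t$-radial, the invariant form $\int_G(x\cdot gy)^tdg$ takes its mean value at $x=z$. Therefore
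$$\left(\int(x\cdot y)^tdx\right)^{1/t}\le\cos\varepsilon.$$
The left side depends only on $n$ and $t$ and tends to $1$ as $t\to\infty$. Hence $t$ is bounded in terms of $n$.
\end{proof}

A finite subset of $\Sn$ is a {\em spherical $t$-design} if each polynomial of degree at most $t$ has the same mean over it as over $\Sn$.

\begin{cor}\label{bannai}
If an orbit of a finite subgroup of $O(n)$, $n\ge3$, is a spherical $t$-design, then $t<2t_0$. If $n\ge n_0$, then $t\le15$.
\end{cor}

\begin{proof}
We use a standard argument of Bannai. Theorem~\ref{main} gives an invariant form $f$ of degree $t_0$, or of degree eight if $n\ge n_0$, that is not constant on $\Sn$. If $y$ lies in the orbit, then $(f-f(y))^2$ vanishes on the orbit and has positive mean over $\Sn$.
\end{proof}

\section{Complete families of subspaces}

The first result of this section characterizes complete families. The subspaces may be infinite in number and need not have the same dimension.

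\begin{thm}\label{refl}
A family $\cF$ of subspaces of $\R^n$ is complete if and only if

\noindent{\rm(i)} $\dim G(\cF)\ge\min\{4,n-1\}$, and

\noindent{\rm(ii)} each form $f$ of degree eight with $f\circ R_H=f$ for all $H\in\cF$ is a multiple of $\|x\|^8$.

If no member of $\cF$ has dimension $n/2$, then {\rm(i)} may be replaced by the condition that $G(\cF)$ be infinite. If $n\ge n_0$, then {\rm(i)} may be omitted.
\end{thm}

\begin{proof}
Condition (ii) says that $G=G(\cF)$ is $8$-radial, so the first and last assertions follow from Theorems~\ref{posdim} and~\ref{main}. For the second, it suffices by Theorem~\ref{posdim} to show that $K=G^0$ is not a nontrivial scalar group.

Suppose that it is. Each $R_H$, $H\in\cF$, acts on $\kk$ by conjugation, with eigenvalues $\pm1$. If $-1$ occurs, then $R_H$ anticommutes with a nonzero element of $\kk$. This element is invertible and interchanges $H$ and $H^\perp$, so $\dim H=n/2$, which is excluded. Hence $K$ is central in $G$. It follows that $K\cong U(1)$ and that $G$ consists of complex linear maps. The complex determinant is $\pm1$ on each $R_H$, hence on $G$. This is impossible, as it takes every value of modulus one on $K$.
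\end{proof}

\begin{rem}\label{sharp}
{\em The degree eight cannot be lowered in Theorem~\ref{posdim}, \ref{main}(i), or \ref{refl}. The adjoint group $E_8\subset O(248)$ is infinite and not transitive, and its basic invariants have degrees $2,8,12,\dots$. Being simple, it is generated by a conjugacy class of involutions, which we may take to be reflections in $120$-dimensional subspaces. In each dimension $n=2^m$, $m\geq 3$, the real Clifford group is finite, is generated by involutions, and has no nonradial invariant of degree less than eight \cite{NRS}.

The automorphism group of the Leech lattice is $10$-radial (see \cite{HP1}), so $n_0\ge25$ and $t_0\ge12$. Dihedral groups show that Theorem~\ref{main}(ii) fails for $n=2$.}
\end{rem}

\begin{lem}\label{dual}
A family $\cF$ is complete if and only if $\{H^\perp:H\in\cF\}$ is complete.
\end{lem}

\begin{proof}
Since $R_{H^\perp}=-R_H$, the products of an even number of reflections are the same for both families. Their closure has index at most two in each of the two closed groups. These groups therefore have the same identity component.
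\end{proof}

\begin{thm}\label{number}
Let $n\ge3$, $1\le i\le n-1$, and $m=\min\{i,n-i\}$. The least size of a complete family of $i$-dimensional subspaces of $\R^n$ is $k=\max\{3,\lceil n/m\rceil\}$.
\end{thm}

\begin{proof}
By Lemma~\ref{dual}, we may assume that $i=m$. The sum of the members of a complete family is invariant, so it is $\R^n$, and there are at least $n/m$ members. For a family of at most two subspaces, the identity component of $G(\cF)$ is abelian, hence reducible. So at least $k$ subspaces are needed.

For the converse, let $\{e_j\}$ be an orthonormal basis of $\R^n$. Put $P_j=\lin\{e_{2j-1},e_{2j}\}$ for $1\le j\le m$, and $L=P_1+\dots+P_m$. As in \cite{BGG}, take
$$H_1=\lin\{e_{2j-1}:j\le m\},\qquad H_2=\lin\{\cos\alpha_j\,e_{2j-1}+\sin\alpha_j\,e_{2j}:j\le m\},$$
where $\pi,\alpha_1,\dots,\alpha_m$ are rationally independent. Then $R_{H_2}R_{H_1}$ rotates $P_j$ by $2\alpha_j$ and fixes $L^\perp$. By Kronecker's theorem, the closure of its powers contains, for each $j$, the group $SO(P_j)$ of rotations that fix $P_j^\perp$ pointwise.

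Choose $m$-dimensional subspaces $H_3,\dots,H_k$ such that, for all $l\ge3$ and $j\le m$,
$$L+H_3+\dots+H_k=\R^n,\qquad H_l\cap L^\perp=\{0\},\qquad R_{H_l}e_1\cdot e_{2j-1}\ne0.$$
Each condition can be satisfied separately: the first because $km\ge n$, the second by taking $H_l\subset L$, and the third because any two unit vectors are interchanged by a reflection in some $m$-dimensional subspace. Each therefore fails only on a proper analytic subset of a connected product of Grassmannians, so all hold for a generic choice.

The closed group $G$ generated by $R_{H_1},\dots,R_{H_k}$ contains $SO(P)$ whenever $P$ is one of the planes $P_j$ or $R_{H_l}P_j$, $l\ge 3$. The second condition says that $L$ projects onto $H_l$, so $H_l\subset L+R_{H_l}L$. By the first condition, our planes span $\R^n$. By the third, $R_{H_l}P_1$ is not orthogonal to any $P_j$, and $P_1$ is not orthogonal to any $R_{H_l}P_j$. Thus the planes cannot be divided into two nonempty mutually orthogonal families. For planes with these two properties, \cite[Theorem~4.1]{BGG} states that $\Sn$ is the only nonempty closed subset of $\Sn$ invariant under all the groups $SO(P)$. Hence $G$ is transitive.
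\end{proof}

\section{Open problems}

\begin{prob}
Can one take $n_0=25$ and $t_0=12$ in Theorem~\ref{main}?
\end{prob}

By Remark~\ref{sharp}, no smaller values are possible. An answer would require a closer study of small dimensions and of the finitely many simple groups ignored in the proof of Lemma~\ref{finite}.

\begin{prob}
For given $n$ and $i\neq n/2$, what is the least even $t$ such that a family $\cF$ of $i$-dimensional subspaces is complete whenever $G(\cF)$ is infinite and $t$-radial?
\end{prob}

The answer is at most eight by Theorem~\ref{refl}. It is two for $i=1$ and $i=n-1$, by \cite{EP} and Lemma~\ref{dual}, and eight for $(n,i)=(248,120)$.

\begin{thebibliography}{99}

\bibitem{Ban} E. Bannai, Spherical $t$-designs which are orbits of finite groups, {\em J. Math. Soc. Japan} {\bf 36} (1984), 341--354.

\bibitem{BNRT} E. Bannai, G. Navarro, N. Rizo, and P. H. Tiep, Unitary $t$-groups, arXiv:1810.02507.

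\bibitem{BGG} G. Bianchi, R. J. Gardner, and P. Gronchi, Full rotational symmetry from reflections or rotational symmetries in finitely many subspaces, arXiv:2202.04004.

\bibitem{Bou} N. Bourbaki, {\em Lie Groups and Lie Algebras}, Chapters 4--6 and 7--9, Springer, 2002 and 2005.

\bibitem{BCD} A. Burchard, G. R. Chambers, and A. Dranovski, Ergodic properties of folding maps on spheres, {\em Discrete Contin. Dyn. Syst.} {\bf 37} (2017), 1183--1200.

\bibitem{BuGG} T. C. Burness, S. Gerhardt, and R. M. Guralnick, Topological generation of simple algebraic groups, arXiv:2108.06592.

\bibitem{Car} R. W. Carter, {\em Simple Groups of Lie Type}, Wiley, 1972.

\bibitem{CDZ} Z. Chen, S. Deng, and H. Zhang, A diameter gap for irreducible compact symmetric spaces of fixed rank, arXiv:2609.21535.

\bibitem{EP} M. L. Eaton and M. Perlman, Generating $O(n)$ with reflections, {\em Pacific J. Math.} {\bf 73} (1977), 73--80.

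\bibitem{GP} A. Gori and F. Podest\`a, A note on the moment map on compact K\"ahler manifolds, {\em Ann. Global Anal. Geom.} {\bf 26} (2004), 315--318.

\bibitem{GLLM} C. Gorodski, C. Lange, A. Lytchak, and R. A. E. Mendes, A diameter gap for quotients of the unit sphere, arXiv:1903.12619.

\bibitem{GoT} C. Gorodski and G. Thorbergsson, Representations of compact Lie groups and the osculating spaces of their orbits, arXiv:math/0203196.

\bibitem{Gre} S. J. Greenwald, Diameters of spherical Alexandrov spaces and curvature one orbifolds, {\em Indiana Univ. Math. J.} {\bf 49} (2000), 1449--1479.

\bibitem{GT} R. M. Guralnick and P. H. Tiep, Decompositions of small tensor powers and Larsen's conjecture, {\em Represent. Theory} {\bf 9} (2005), 138--208.

\bibitem{HP1} P. de la Harpe and C. Pache, Spherical designs and finite group representations (some results of E. Bannai), {\em European J. Combin.} {\bf 25} (2004), 213--227.

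\bibitem{HP2} P. de la Harpe and C. Pache, Cubature formulas, geometrical designs, reproducing kernels, and Markov operators, arXiv:math/0502312.

\bibitem{KL} P. Kleidman and M. Liebeck, {\em The Subgroup Structure of the Finite Classical Groups}, Cambridge University Press, 1990.

\bibitem{LS} V. Landazuri and G. M. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, {\em J. Algebra} {\bf 32} (1974), 418--443.

\bibitem{LM} J. M. Landsberg and L. Manivel, On the ideals of secant varieties of Segre varieties, {\em Found. Comput. Math.} {\bf 4} (2004), 397--422.

\bibitem{MS} D. Montgomery and H. Samelson, Transformation groups of spheres, {\em Ann. of Math.} {\bf 44} (1943), 454--470.

\bibitem{NRS} G. Nebe, E. M. Rains, and N. J. A. Sloane, The invariants of the Clifford groups, arXiv:math/0001038.

\bibitem{Tiep} P. H. Tiep, Finite groups admitting Grassmannian 4-designs, {\em J. Algebra} {\bf 306} (2006), 227--243.

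\end{thebibliography}

\end{document}
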